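# Unfolding affine Schubert calculus: strong Pieri rules in equivariant K-theory and in type C

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express a large class of Schubert structure constants in the equivariant K-theory of the affine flag variety of $SL_n$ as cancellation-free sums of structure constants of finite flag varieties. We deduce K-theoretic versions of the strong Pieri rule, the affine insertion identity and the strong tableau formula of Lam, Lapointe, Morse and Shimozono. We also prove the equivariant cohomology Pieri rule for the affine flag variety of $Sp_{2n}$. This settles the Morse–Seelinger conjecture on type C $k$-Schur functions.

## 1. Known results and new results

### 1.1 Previous work

Lam, Lapointe, Morse and Shimozono [LLMS] constructed affine insertion. Its enumerative content is a skew Cauchy identity between strong and weak tableaux [LLMS, Theorems 4.2, 4.4]. It gives a Pieri rule for $H^*(\mathrm{Gr}_{SL_n})$ and a strong tableau formula for $k$-Schur functions. The best subsequent results known to me are the following.

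* **Cohomology.** Building on Berg, Saliola and Serrano [BSS], Lee [Lee] extended the Pieri rule to the ordinary cohomology of the affine flag variety. The $t$-graded theory was developed in [BMPS].
* **Homology.** The weak Pieri rule has K-theoretic and equivariant extensions [LSS1, Mo, LS, Br].
* **K-cohomology.** On the strong side there are Chevalley formulas [LeSh] and a geometric proof of sign alternation [BK], but I know of no Pieri rule. For *finite* flag varieties the K-theoretic Pieri rule is due to Lenart and Sottile [LeSo]. Equivariant and quantum versions appeared in 2026 [FGLX, NNS, Sa].
* **Type C.** Lam, Schilling and Shimozono [LSS2] asked for a Pieri rule for $H^*(\mathrm{Gr}_{Sp_{2n}})$ and a tableau formula for their functions $P^{(n)}_w$. Morse and Seelinger conjectured such a formula [Se, Conjecture 5.2.6]. Fang and Gao [FG] studied it in 2026 and left it open.

### 1.2 The unfolding theorem

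Fix $n\ge2$. Let $S_{\mathbb Z}$ be the group of finitely supported permutations of $\mathbb Z$, generated by $s_a=(a,a+1)$. Let $W$ be the affine symmetric group, generated by $\bar s_a=\prod_{b\equiv a \bmod n}s_b$. Put $c_p=\bar s_{p-1}\cdots\bar s_0$. For any permutation $\sigma$ of $\mathbb Z$, call $\sigma^{-1}(a)$ the *letter* of $\sigma$ at *site* $a$. The sequence of letters is the *word* of $\sigma$.

Let $R=\mathbb Z[t_a^{\pm1}:a\in\mathbb Z]$. A bar denotes the specialization $t_{a+n}=qt_a$, with image $\bar R$. Let $\psi^v$ be the equivariant class of the structure sheaf of the Schubert variety of codimension $\ell(v)$ indexed by $v$. We view it as a function $S_{\mathbb Z}\to R$ or $W\to\bar R$ (see §2), and write
$$\psi^v\psi^u=\sum_w C_{v,u}^w\psi^w .$$
For $S_{\mathbb Z}$ these are structure constants of finite flag varieties. For $W$ they are those of the affine flag variety, with loop rotation included.

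A **bridge** from $u\in W$ to $w\in W$ is a permutation $\sigma$ of $\mathbb Z$ with $\sigma(k)=u(k)$ for $k\ll0$ and $\sigma(k)=w(k)$ for $k\gg0$. Its **shift**
$$\sigma'(k)=\sigma(k+n)-n$$
differs from $\sigma$ in finitely many places.

For a finite interval $E$ of sites, obtain $\sigma_E$ by sorting the letters to the left of $E$, and those to the right of $E$, into increasing order. An element of $W$, and hence a bridge, moves equally many integers in each direction across any cut. Therefore $\sigma_E\in S_{\mathbb Z}$. We write $\sigma'_E$ for $(\sigma')_E$.

For $v\in S_{\mathbb Z}$, define the restriction of $\psi^v$ to $W$ by $(\iota^*\psi^v)(w)=\overline{\psi^v(w_E)}$ for large $E$.

**Theorem A.** *Let $v\in S_{\mathbb Z}$ and $u,w\in W$.*

1. *For each bridge $\sigma$ from $u$ to $w$, the constant $C_{v,\sigma}^{\sigma'}:=C_{v,\sigma_E}^{\sigma'_E}$ is independent of large $E$. It vanishes for all but finitely many $\sigma$. Also $\ell(\sigma'_E)-\ell(\sigma_E)=\ell(w)-\ell(u)$ for large $E$.*
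2. *The coefficient of $\psi^w$ in $(\iota^*\psi^v)\psi^u$ is*
$$\sum_{\sigma\text{ a bridge from }u\text{ to }w}\overline{C_{v,\sigma}^{\sigma'}} .$$
3. *Suppose $v$ is supported on $n$ consecutive integers, or $v=s_{p-1}\cdots s_0$ for some $p$. Then $\iota^*\psi^v=\psi^{\bar v}$, where $\bar v$ is obtained by replacing each $s_a$ in a reduced word by $\bar s_a$.*

Thus an affine constant $C_{\bar v,u}^w$ is a sum of finite ones whenever $\bar v$ lies in a proper parabolic subgroup or equals some $c_p$. There is no restriction on $u$ or $w$. By part 1 and [AGM], every summand lies in $(-1)^{\ell(w)-\ell(u)-\ell(v)}\,\mathbb N[t_a/t_{a+1}-1]$, so nothing cancels. Any positive finite rule for such $v$, for example that of [FGLX], becomes a positive affine rule.

### 1.3 The K-theoretic Pieri rule and insertion identity

Let $\sigma,\rho$ be permutations of $\mathbb Z$ that differ in finitely many places. Call $(\sigma,\rho)$ a *Pieri pair* if:

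* **(P1)** $\sigma(k)\le\rho(k)$ for $k\le0$, and $\sigma(k)\ge\rho(k)$ for $k>0$.
* **(P2)** Whenever $k<l$ and $\sigma(k)<\sigma(l)$: if $l\le0$ then $\rho(k)<\sigma(l)$, and if $k>0$ then $\sigma(k)\le\rho(l)$.

Define
$$\mathrm{Fix}=\{a:\sigma^{-1}(a)=\rho^{-1}(a)>0\},\qquad \mathrm{Drop}=\{a:\rho^{-1}(a)<\sigma^{-1}(a)\}.$$
Let $r=|\mathrm{Drop}|$ and $m=\#\{k>0:\sigma(k)\ne\rho(k)\}$. With $X_a=zt_a$ and $f_a=X_a-1$, put
$$\mathrm{wt}(\sigma,\rho)=\prod_{a\in\mathrm{Drop}}X_a\cdot\frac{\prod_{a\in\mathrm{Fix}}f_a}{\prod_{a>0}f_a}.$$
For the permutations we use, all but finitely many factors cancel.

A **K-strip** from $u$ to $w$ is a bridge $\sigma$ such that $(\sigma,\sigma')$ is a Pieri pair. Write $\Delta=\ell(w)-\ell(u)$.

**Theorem B.** *For all $u\in W$,*
$$\Big(1+\sum_{p\ge1}\frac{zt_p\,\psi^{c_p}}{(1-zt_1)\cdots(1-zt_p)}\Big)\psi^u=\sum_w(-1)^{\Delta}\sum_{\sigma}\overline{\mathrm{wt}(\sigma,\sigma')}\;\psi^w,$$
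*where $\sigma$ runs over the finitely many K-strips from $u$ to $w$. In nonequivariant K-theory, for every $p\ge1$,*
$$\psi^{c_p}\psi^u=\sum_{w\ne u}(-1)^{\Delta-p}\sum_\sigma\binom{r-1}{m-p}\psi^w. \tag{1}$$

The first identity determines every equivariant product $\psi^{c_p}\psi^u$, since the rational functions of $z$ on its left are linearly independent.

*Example.* For $n=2$, the following words, shown at sites $-1,\dots,6$, describe a K-strip from $1$ to $c_2$:
$$\sigma:\ \dots,-1,\mathbf{0,1,3},5,2,7,4,\dots\qquad \sigma':\ \dots,-1,\mathbf{1,3,0},5,2,7,4,\dots$$
It has $m=2$, $\mathrm{Drop}=\{2\}$ and weight $X_2/(f_1f_2)$.

For $A\subsetneq\mathbb Z/n$, let $d_A$ be the cyclically decreasing element with support $A$. Let $*$ be the Demazure product. Define
$$S_{w/u}(x)=\sum_{\text{K-strips }u\to w}\beta^{\Delta-m}x^{m-r}(x+\beta)^r,\qquad G_{w/u}(y)=\sum_{A:\ d_A*u=w}\beta^{|A|-\Delta}y^{|A|}.$$
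Extend both to finitely many variables by concatenating strips, one for each variable. All coefficients lie in $\mathbb N[\beta]$.

**Theorem C.** *For all $u,v\in W$, modulo $(y_1^n,y_2^n,\dots)$,*
$$\sum_wS_{w/v}(x)\,G_{w/u}(y)\equiv\prod_{i,j}\frac{1+\beta y_j}{1-x_iy_j}\ \sum_wS_{u/w}(x)\,G_{v/w}(y).$$
*If $w$ is Grassmannian and $\beta=-1$, then $S_{w/1}(x_1,\dots,x_N)$ is the K-$k$-Schur function $g_w$, with $k=n-1$, evaluated at the power sums $p_j=\sum_{i=1}^N(x_i^j-1)$.*

At $\beta=0$, formula (1) and [Lee] (or Theorem D) show that $S_{w/u}$ counts the strong tableaux of [LLMS]. Theorem C then becomes the enumerative form of their main theorem.

### 1.4 Type C

Let $\Gamma$ be the group generated by $a\mapsto a+n$ (type A), or by $a\mapsto1-a$ and $a\mapsto2n+1-a$ (type C). Let $\bar s_a$ be the product of the transpositions in the $\Gamma$-orbit of $\{a,a+1\}$. These generate the affine Weyl group $W$ of $SL_n$ or $Sp_{2n}$. Again put $c_p=\bar s_{p-1}\cdots\bar s_0$.

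The simple roots are $\varepsilon_{a+1}-\varepsilon_a$. In type A we have $\varepsilon_{a+n}=\varepsilon_a+\delta$. In type C we have $\varepsilon_{1-a}=-\varepsilon_a$ and $\varepsilon_{a+2n}=\varepsilon_a+\delta$.

A *mark* of a Bruhat cover $u\lessdot tu$ is a site $a$ with
$$t(a)<a,\qquad u^{-1}(t(a))\le0<u^{-1}(a).$$
A *strong strip* $S$ of size $p$ is a chain $u_0\lessdot\dots\lessdot u_p$ with chosen marks $a_1<\dots<a_p$. In type A this is the definition in [LLMS]. Let $P(S)$ be the set of sites $a\notin\{a_1,\dots,a_p\}$ with $u_k^{-1}(a)>0$, where $k=\#\{i:a_i<a\}$.

**Theorem D.** *In types A and C, the equivariant cohomology Schubert classes $\xi^w$ of the affine flag variety satisfy*
$$\sum_{p\ge0}\frac{\xi^{c_p}\,\xi^u}{(z-\varepsilon_1)\cdots(z-\varepsilon_p)}=\sum_w\ \sum_{S:\,u\to w}\frac{\prod_{a\in P(S)}(z-\varepsilon_a)}{\prod_{a>0}(z-\varepsilon_a)}\ \xi^w .$$
*Nonequivariantly, the coefficient of $\xi^w$ in $\xi^{c_p}\xi^u$ is the number of strong strips of size $p$ from $u$ to $w$.*

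*In type C, the Morse–Seelinger conjecture holds: $P^{(n)}_w(x)=\sum_Tx^{\mathrm{wt}(T)}$. Here $T$ runs over sequences of strong strips leading from $1$ to $w$, and $\mathrm{wt}(T)$ lists their sizes.*

**Scope.** Theorem C is proved algebraically. It implies that a weight-preserving K-theoretic insertion bijection exists, but I do not give a bumping algorithm. Theorem A does not cover all triples in $W$. Type C is treated only in cohomology.

## 2. Localization

We recall the construction of Kostant and Kumar [KK], in the conventions of [LSS1]. The group is $S_{\mathbb Z}$ or the affine symmetric group. It acts on the fraction field $Q$ of $R$ or $\bar R$ by $\pi t_a=t_{\pi(a)}$.

For a simple reflection $s$ exchanging $a$ and $a+1$, put $\theta=t_a/t_{a+1}$ and define $T_s=(1-\theta)^{-1}(s-1)$ in the twisted group algebra. These elements satisfy the braid relations and $T_s^2=-T_s$. The products $T_v$ form a $Q$-basis, and the Schubert classes are given by
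$$\pi=\sum_v\psi^v(\pi)T_v .$$

For a function $F$ on the group, let $m_F$ be the left $Q$-linear map $\pi\mapsto F(\pi)\pi$. Define a matrix $C_F$ by
$$m_F(T_\rho)=\sum_\sigma C_F(\sigma,\rho)T_\sigma,\qquad\text{equivalently}\qquad F\psi^\sigma=\sum_\rho C_F(\sigma,\rho)\psi^\rho .$$
Its entries vanish unless $\sigma\le\rho$. If $F$ has values in $R$, their denominators are products of factors $t_a-t_b$, so the bar specialization applies to them.

Write $sT_\rho=\sum_\sigma\mathcal R_s(\sigma,\rho)T_\sigma$. Explicitly,
$$sT_\rho=\begin{cases}T_\rho+(1-\theta)T_{s\rho},&s\rho>\rho,\\ \theta\, T_\rho,&s\rho<\rho.\end{cases}\tag{2}$$
The first case occurs exactly when the letters of $\rho$ at $a,a+1$ increase.

The group acts on functions by $(\tau\cdot F)(\pi)=\tau(F(\tau^{-1}\pi))$. The identity $m_F(sh)=s\,m_{s\cdot F}(h)$ gives
$$C_F\,\mathcal R_s=\mathcal R_s\;s(C_{s\cdot F}).\tag{3}$$
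From (2) we also get
$$s\cdot\psi^v=\begin{cases}\psi^v,&sv>v,\\ \theta^{-1}\psi^v+(1-\theta^{-1})\psi^{sv},&sv<v.\end{cases}\tag{4}$$
If $vs>v$, then $\psi^v(\pi s)=\psi^v(\pi)$, because $\pi s-\pi$ involves only elements $T_\rho$ with $\rho s<\rho$.

**Lemma 1.** *Let $W',W''$ be standard parabolic subgroups.*

*(a) If $\gamma$ is minimal in $W'\gamma$ and $x,y\in W'$, then $C_F(x\gamma,y\gamma)=C_{F(\,\cdot\,\gamma)}(x,y)$. The right side is computed in $W'$.*

*(b) Suppose $F$ is right $W''$-invariant, $\sigma\in W'\rho W''$ and $C_F(\sigma,\rho)\neq0$. Then $\sigma\in W'\rho$.*

*Proof.* Let $\mathcal N$ be the span of the $T_\pi$ with $\pi\in W'\gamma'$ for some $\gamma'<\gamma$. The element $T_\gamma$ is a combination of group elements $\le\gamma$. Hence $m_F(xT_\gamma)\equiv F(x\gamma)\,xT_\gamma$ modulo $\mathcal N$ for $x\in W'$. By linearity,
$$m_F(T_yT_\gamma)\in\sum_{x\in W'}C_{F(\,\cdot\,\gamma)}(x,y)\,T_xT_\gamma+\mathcal N .$$
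This proves (a).

For (b), write $\rho=y\gamma y''$ with lengths adding, where $y\in W'$, $y''\in W''$, and $\gamma$ is minimal in the double coset. Multiply the display on the right by $T_{y''}$. This operation commutes with $m_F$. The sum is then supported on $W'\rho$, while $\mathcal NT_{y''}$ is supported on other double cosets. ∎

## 3. Proof of Theorem A

Call $F:S_{\mathbb Z}\to R$ *local with bound $K\ge1$* if $s_a\cdot F=F$ and $F(\pi s_a)=F(\pi)$ whenever $|a|\ge K$. Each $\psi^v$ is local. We prove parts 1 and 2 for every local $F$, with $\iota^*F$ defined as before.

**Step 1: stability.** Let $\sigma$ be a bridge. Call $E$ *adapted* if:

* the words of $\sigma$ and $\sigma'$ agree outside $E$;
* the letters left of $E$ are $\le-K$, and those right of $E$ are $\ge K$.

Enlarging an adapted $E$ multiplies $\sigma_E$ and $\sigma'_E$ on the right by the same element of $S_{(-\infty,-K]}\times S_{[K,\infty)}$. This element fixes the letters occurring in $E$, and $F$ is right invariant under it. By Lemma 1(a) with $W'=S_E$, the value
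$$C_F(\sigma,\sigma'):=C_F(\sigma_E,\sigma'_E)$$
is the same for all adapted $E$. Likewise $F(w_E)$ is independent of large $E$.

For the lengths, let $\nu(a)$ be the number of sites right of $a$ at which $\sigma$ has a smaller letter than at $a$. The corresponding number for $\sigma'$ is $\nu(a+n)$. Hence
$$\ell(\sigma'_E)-\ell(\sigma_E)=\sum_{a\in E}\big(\nu(a+n)-\nu(a)\big).$$
For large $E$ this telescopes to $\ell(w)-\ell(u)$.

**Step 2: finiteness.** Suppose $C_F(\sigma,\sigma')\ne0$, and let $D=\max_k|w(k)-k|$. We have $\sigma_E\le\sigma'_E$ for large $E$. By the tableau criterion, the function $\mu(k)=\max\sigma(\mathbb Z_{\le k})-k$ satisfies $\mu(k)\le\mu(k+n)$.

For large $k$ we have $\sigma(\mathbb Z_{\le k})=w(\mathbb Z_{\le k})$. Thus $\mu\le D$ everywhere. The same argument applies to $k-\min\sigma(\mathbb Z_{\ge k})$. Therefore
$$|\sigma(k)-k|\le D\quad\text{and}\quad|\sigma'(k)-k|\le D\qquad\text{for all }k.\tag{5}$$

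If the two words differ, let $a$ be the last site where they do, with letters $c\ne d$. Put $W'=S_{(-\infty,a-1]}$. Then $\sigma_E\in W'\sigma'_E\,(c\ d)$, but $\sigma_E\notin W'\sigma'_E$. By Lemma 1(b) with $W''=S_{[K,\infty)}$, one of $c,d$ is less than $K$. So $a<K+D$.

Symmetrically, the first site where the words differ exceeds $-K-D$. The word of $\sigma$ is therefore that of $u$ to the left of this range and that of $w$ to the right. This leaves finitely many $\sigma$, and part 1 is proved.

We may now define
$$Z_F(u,w)=\sum_\sigma\overline{C_F(\sigma,\sigma')}.$$
By (5) with $D=0$,
$$Z_F(u,1)=\delta_{u,1}\overline{F(1)}=C_{\iota^*F}(u,1).\tag{6}$$

**Step 3: $Z_F$ is a partial trace.** Fix $s=\bar s_i$ and $u,w\in W$. Take a large interval $E=(l,l+Mn]$ with $l\not\equiv i \pmod n$, and cut it into $M$ blocks of $n$ sites. Block $j$ contains exactly one pair $\{a_j,a_j+1\}$ with $a_j\equiv i$. Put
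$$g_j=s_{a_j}\cdots s_{a_M},\qquad g_{M+1}=1,\qquad F^\sharp=g_1\cdot F .$$
The function $F^\sharp$ is independent of large $E$ and is local with bound $K+1$. For every $\pi\in W$ we have $g_1\pi_E=(s\pi)_E$. Also $g_1$ acts as $s$ on the variables $t_a$ with $a\in E$. Hence
$$\iota^*F^\sharp=s\cdot\iota^*F.\tag{7}$$

Let $\mathcal O$ be the finite set of $\pi=\pi_E\in S_{\mathbb Z}$ that have the same set of letters as $u$ left of $E$, and the same set as $w$ right of $E$. It is stable under left multiplication by each $s_{a_j}$. It is unchanged if we replace $u$ by $su$ or $w$ by $sw$.

Let $\mathcal B$ be the set of $n$-tuples of distinct integers. Encode $\pi\in\mathcal O$ by the element of $\mathcal B^M$ whose $j$th entry is block $j$ of its word, with $(j-1)n$ subtracted from each letter. Encode an element of $W$ by its first block.

Restrict the matrix $\overline{g_j(C_{g_j\cdot F})}$ to $\mathcal O\times\mathcal O$, and extend it by zero to a matrix $Y_j$ on $\mathcal B^M$. For a finitely supported matrix $Y$ on $\mathcal B^M$, define
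$$(\operatorname{Tr}Y)(b_0,b_M)=\sum_{b_1,\dots,b_{M-1}}Y\big((b_0,\dots,b_{M-1}),(b_1,\dots,b_M)\big).$$

Take $b_j=u$ for $j\le0$ and $b_j=w$ for $j\ge M$. Form the infinite word whose block $j$ is $b_{j-1}+(j-1)n$. It is the word of a permutation $\sigma$ exactly when $(b_0,\dots,b_{M-1})$ encodes an element of $\mathcal O$. In that case $\sigma$ is a bridge, and the two tuples in the sum encode $\sigma_E$ and $\sigma'_E$.

Every bridge whose word agrees with that of its shift outside $E$ arises exactly once in this way. A large $E$ is adapted to all of these bridges, since their letters outside $E$ are those of $u$ and $w$. By Steps 1 and 2, for large $E$,
$$\operatorname{Tr}Y_{M+1}=Z_F,\qquad\operatorname{Tr}Y_1=s(Z_{F^\sharp})\qquad\text{on }\{u,su\}\times\{w,sw\}.\tag{8}$$
For the second equality, choose $E$ to contain the subscripts of all variables in the finitely many nonzero $C_{F^\sharp}(\sigma,\sigma')$.

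**Step 4: moving $\mathcal R$ through the trace.** This step is a version of Baxter's train argument. Formula (2) defines a matrix $\mathcal R$ on $\mathcal B$, by comparing and exchanging the entries at sites $a_1,a_1+1$. It extends the matrix $\mathcal R_s$ on $W$.

All the ratios $t_{a_j}/t_{a_j+1}$ have the same specialization. So $\overline{\mathcal R_{s_{a_j}}}$ is $\mathcal R$ acting on factor $j$ of $\mathcal B^M$. Call this matrix $\mathcal R_j$.

Apply (3) to $s_{a_j}$ and $g_{j+1}\cdot F$. Then apply $g_{j+1}$, which fixes $t_{a_j}$ and $t_{a_j+1}$. This gives
$$Y_{j+1}\mathcal R_j=\mathcal R_jY_j .$$
Directly from the definition of $\operatorname{Tr}$,
$$\operatorname{Tr}(Y\mathcal R_M)=(\operatorname{Tr}Y)\mathcal R,\qquad\operatorname{Tr}(\mathcal R_{j+1}Y)=\operatorname{Tr}(Y\mathcal R_j),\qquad\operatorname{Tr}(\mathcal R_1Y)=\mathcal R\operatorname{Tr}Y .$$
Consequently
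$$(\operatorname{Tr}Y_{M+1})\mathcal R=\operatorname{Tr}(\mathcal R_MY_M)=\operatorname{Tr}(Y_M\mathcal R_{M-1})=\dots=\mathcal R\operatorname{Tr}Y_1 .$$

By (8), $Z_F\mathcal R_s=\mathcal R_s\,s(Z_{F^\sharp})$. By (3) and (7), the matrices $C_{\iota^*F}$ satisfy the same relation. For $sw>w$, this relation determines column $sw$ for $F$ from column $w$ for $F$ and for $F^\sharp$.

Starting from (6), induct on $\ell(w)$ for all local $F$ simultaneously. We get $Z_F=C_{\iota^*F}$, which is part 2.

**Step 5: part 3.** For the listed $v$, the left descents of $v$ correspond bijectively to those of $\bar v$. Removing a left descent gives another listed element. Put $\eta=\iota^*\psi^v-\psi^{\bar v}$.

By (4), (7) and induction on $\ell(v)$, the function $s\cdot\eta$ equals $\eta$ or $\theta^{-1}\eta$ for every simple $s\in W$. Hence $\eta(\pi)=0$ implies $\eta(s\pi)=0$. Since $\eta(1)=0$, we have $\eta=0$. ∎

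## 4. Proof of Theorem B

Treat $\mathbf H=\prod_{a>0}f_a$ as a formal symbol on which permutations act by permuting subscripts. Then $H(\pi)=\pi(\mathbf H)/\mathbf H$ is a finite ratio, and $m_H(h)=\mathbf H^{-1}h\mathbf H$. The coefficients of $H$ as a power series in $z$ are local with bound $1$.

The next statement is, up to conventions, the non-quantum case of the main theorem of [FGLX]. We include a short proof. Like theirs, it uses the left recursion.

**Proposition 2.** *For $\sigma,\rho\in S_{\mathbb Z}$, we have $C_H(\sigma,\rho)=(-1)^{\ell(\rho)-\ell(\sigma)}\mathrm{wt}(\sigma,\rho)$ if $(\sigma,\rho)$ is a Pieri pair. Otherwise $C_H(\sigma,\rho)=0$.*

*Proof.* Put $U_\rho=(-1)^{\ell(\rho)}T_\rho$ and write $U_\rho\mathbf H=\sum_\sigma B(\sigma,\rho)U_\sigma$. We must show that $B=\mathbf H\cdot\mathrm{wt}$ on Pieri pairs and $B=0$ elsewhere. This holds for $\rho=1$, since (P1) then forces $\sigma=1$.

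Fix $s=s_a$, and abbreviate the subscripts $a,a+1$ of $X$ and $f$ to $1,2$. We have $U_s^2=U_s$ and $U_sg=s(g)U_s+\mathsf Dg$, where $\mathsf Dg=X_2(g-sg)/(X_2-X_1)$. For $\sigma<s\sigma$ and $\rho<s\rho$ it follows that
$$B(\sigma,s\rho)=\mathsf DB(\sigma,\rho),\qquad B(s\sigma,s\rho)=(\mathsf D+s)B(s\sigma,\rho)+sB(\sigma,\rho).\tag{9}$$
It suffices to check that the proposed formula satisfies (9).

For a site $k$, put
$$I_k=\{i\le0:\sigma(i)<k\le\rho(i)\},\qquad J_k=\{j>0:\rho(j)<k\le\sigma(j)\}.$$
Set $\min\emptyset=\infty$ and $\max\emptyset=-\infty$. Conditions (P1) and (P2) say that, at each site $k$, the letters $g$ of $\sigma$ and $h$ of $\rho$ satisfy:

* (i) if $g>0$ then $g\in J_k\cup\{h\}$, and if $h\le0$ then $h\in I_k\cup\{g\}$;
* (ii) if $g\le0$ then $g<\min I_k$, and if $g>0$ then $g\ge\max J_k$.

The site contributes $X_k$ if $h<g$, contributes $f_k$ if $h=g>0$, and contributes $1$ otherwise.

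At sites other than $a,a+1$, the conditions and weights are the same for all four pairs in (9). These weights are also $s$-invariant. So only the two sites $a,a+1$ matter. Let the letters there be $b<c$ for $\sigma$ and $d<e$ for $\rho$. Put $I=I_a$ and $J=J_a$.

By (i), all four weights vanish unless the positive members of $\{b,c\}$ lie in $J\cup\{d,e\}$ and the nonpositive members of $\{d,e\}$ lie in $I\cup\{b,c\}$. Assume this. By (ii), all four also vanish in each of these cases:

* $\min I<c\le0$;
* $0<c<\max J$;
* $0<b<\max(J\setminus\{c\})$.

The table lists the two-site weights in all remaining cases. A star means $X_1$ or $0$. The exponent $\epsilon$ is $1$ if $d<b$ and $0$ otherwise.

| Case | Subcase | $bc\to de$ | $bc\to ed$ | $cb\to de$ | $cb\to ed$ |
|---|---|---|---|---|---|
| $c\le0,\ c<\min I$ | $d=b$ | $1$ | $0$ | $0$ | $1$ |
| | $d\ne b$ | $0$ | $0$ | $1$ | $1$ |
| $b\le0<c,\ b<\min I,\ c>\max J$ | $e=c$ | $f_2$ | $X_2$ | $0$ | $f_1$ |
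| | $d=c$ | $1$ | $0$ | $f_1$ | $0$ |
| $b\le0<c,\ b<\min I,\ c=\max J$ | $e<c$ | $X_2$ | $X_2$ | $\star$ | $X_1$ |
| | $d<c<e$ | $1$ | $0$ | $\star$ | $1$ |
| | $c<d$ | $0$ | $0$ | $1$ | $1$ |
| $b\le0<c,\ b>\min I$ | | $0$ | $0$ | $\star$ | $0$ |
| $b>0,\ b>\max J$ | | $f_1f_2$ | $0$ | $0$ | $f_1f_2$ |
| $b=\max J$ | $e=c$ | $X_1^\epsilon f_2$ | $X_2$ | $0$ | $f_1X_2^\epsilon$ |
| | $d=c$ | $1$ | $0$ | $f_1$ | $0$ |
| $b>0,\ c=\max J$ | $e<b$ | $0$ | $0$ | $X_1X_2$ | $X_1X_2$ |
| | $e=b$ | $0$ | $0$ | $X_1f_2$ | $X_1X_2$ |
| | $e>b$ | $0$ | $0$ | $\star$ | $0$ |

The operator $\mathsf D$ kills symmetric polynomials. Moreover,
$$\mathsf Df_2=\mathsf DX_2=\mathsf D(X_1f_2)=X_2,$$
$$(\mathsf D+s)X_1=0,\qquad(\mathsf D+s)f_1=-1,\qquad(\mathsf D+s)(X_1f_2)=X_1X_2 .$$
So every row satisfies (9). ∎

If $(1,\rho)$ is a Pieri pair, then $\rho(k)=k$ for $k<0$ and $\rho(k)\in\{k-1,k\}$ for $k>0$. These pairs are therefore exactly those with $\rho=s_{p-1}\cdots s_0$ for some $p\ge0$. For $p\ge1$ the weight is $X_p/(f_1\cdots f_p)$.

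This gives the Schubert expansion of $H$. All the classes in it depend only on $\pi(\mathbb Z_{\le0})$, so we may restrict term by term. By Theorem A(3), $\iota^*H$ is the left factor in Theorem B.

For a bridge $\sigma$, conditions (i), (ii) and the weight of $(\sigma,\sigma')$ are unchanged by truncation to an adapted $E$. The first formula of Theorem B now follows from $Z_H=C_{\iota^*H}$.

Set all $t_a=1$ and $x=1/(1-z)$. The left factor becomes $1+\sum_{p\ge1}(x-1)x^{p-1}\psi^{c_p}$. The weight of a K-strip becomes $(-1)^mx^{m-r}(x-1)^r$. If $w\ne u$, then $\sigma\ne\sigma'$ and so $r\ge1$. Dividing by $x-1$ and extracting the coefficient of $x^{p-1}$ gives (1). ∎

By (i) and (ii), the letter of $\sigma$ at a site of Drop is positive. Hence $r\le m$. Taking $p=m$ in (1) shows that $m\le\Delta$, since nonequivariant multiplication respects the codimension filtration. So $S_{w/u}$ has coefficients in $\mathbb N[\beta]$, as claimed.

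## 5. Proof of Theorem C

Both sides are homogeneous when $\deg x_i=\deg\beta=1$ and $\deg y_j=-1$. So we may take $\beta=-1$.

Let $\mathbb K$ be the ring $\bigoplus_{w\in W}\bar R[[z]]\,T_w$. Let $\phi$ set all $t_a=1$ in the left coefficients. Its kernel is a right ideal. Write $T_i=T_{\bar s_i}$ and $x=1/(1-z)$, and put
$$\kappa=\sum_{A\subsetneq\mathbb Z/n}y^{|A|}T_{d_A},\qquad\Omega=\frac{1-y}{1-xy}=1+\sum_{p\ge1}(x-1)x^{p-1}y^p .$$

Let $\mathbf H_k=\prod_{a>k}f_a$. Then $\Phi_k(h)=\mathbf H_k^{-1}h\mathbf H_k$ is an automorphism of $\mathbb K$. It fixes scalars, and it fixes $T_i$ for $i\not\equiv k$. By the definitions and Theorem B,
$$\kappa T_u=\sum_wG_{w/u}(y)T_w,\qquad\phi\Phi_0(T_w)=\sum_uS_{w/u}(x)T_u .$$

**Computing $\phi\Phi_k(\kappa)$.** Let $\{k,\dots,e\}$ be the maximal run in $A$ starting at $k$, possibly empty. Then $T_{d_A}$ is $T_e\cdots T_k$ times an element fixed by $\Phi_k$. Apply repeatedly the relations
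$$T_lf_{l+1}=f_lT_l-X_{l+1},\qquad T_lX_lf_{l+1}=f_lX_{l+1}T_l-X_{l+1}.$$
This gives
$$\phi\Phi_k(T_{d_A})=T_{d_A}+\sum_{\emptyset\ne B\subseteq\{k,\dots,e\}}(x-1)x^{|B|-1}\,T_{d_{A\setminus B}} .$$

Fix $A'$ and $p\ge1$ with $|A'|+p<n$. Exactly one pair $(A,B)$ occurs with $A\setminus B=A'$ and $|B|=p$. Its set $B$ consists of the first $p$ residues missing from $A'$ in the order $k,k+1,\dots$. Hence, for every $k$,
$$\phi\Phi_k(\kappa)\equiv\Omega\kappa\pmod{y^n}.\tag{10}$$

**Moving scalars past $\kappa$.** We have $\Phi_{k-1}(\kappa)=\Phi_k(f_k^{-1}\kappa f_k)$. Modulo $\ker\phi$, the map $\Phi_k$ is unitriangular and thus injective. So (10) gives $\phi(f_k^{-1}\kappa f_k)=\kappa$, that is, $\phi(\kappa t_k)=\kappa$. Because $\ker\phi$ is a right ideal, it follows that
$$\phi(\kappa g)=\phi(g)\kappa\qquad\text{for every scalar }g.$$
This property of $\kappa$ is also known from [LSS1].

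**The identity.** Write $\Phi_0(T_u)=\sum_wh_wT_w$. Then
$$\phi\Phi_0(\kappa T_u)=\sum_w\phi\big(\Phi_0(\kappa h_w)\big)\,T_w\equiv\Omega\,\kappa\sum_w\phi(h_w)T_w\pmod{y^n}.$$
Thus the operator $\phi\Phi_0$ commutes with left multiplication by $\kappa$ up to the factor $\Omega$. Use this once for each pair $(x_i,y_j)$ and take the coefficient of $T_v$. This proves the identity.

**The tableau formula.** For Grassmannian $w$, the $G_{w/1}$ are the affine stable Grothendieck polynomials, and the $g_w$ form the dual basis [LSS1]. Equivalently, the $g_w$ are the unique coefficients in
$$\sum_wg_w\,G_{w/1}(y)=\prod_j\sum_{p<n}h_py_j^p ,$$
where $h_p$ now denotes the complete symmetric function. The evaluation in Theorem C sends $\sum_ph_py^p$ to $\prod_i(1-y)/(1-x_iy)$.

Since $\iota^*H$ is right $S_n$-invariant, $S_{w/1}=0$ unless $w$ is Grassmannian. Comparing with the case $u=v=1$ of the identity finishes the proof. ∎

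## 6. Proof of Theorem D

Now $W$ has type A or C. It commutes with $\Gamma$. As before, $\bar s_au>u$ exactly when the letters of $u$ at $a,a+1$ increase [BB, Chapter 8].

Each reflection is the product of the transpositions in one $\Gamma$-orbit. So all the pairs of sites it exchanges are the same distance apart. The pairs of letters it exchanges in a given word also have a common absolute difference.

### 6.1 Covers

The following extends the necessary condition for covers in [LLMS, §2.3].

**Lemma 3.** *Let $u\lessdot w=tu$. Suppose $t$ exchanges sites $b<a$, where $u$ has letters $i,j$ respectively. Then $i<j$. Moreover, no site strictly between $b$ and $a$ carries, in $u$ or in $w$, a letter strictly between $i$ and $j$.*

*Proof.* Induct on $\ell(w)$, and choose a simple $s$ with $sw<w$. If $sw=u$, then $a=b+1$ and the claim is clear. Otherwise the lifting property gives $su<u$ and $su\lessdot sw$. Since $t\ne s$, we have $s(b)<s(a)$. Induction gives $i<j$, for every pair exchanged by $t$.

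Suppose a site $e\in(b,a)$ carries a letter $k\in(i,j)$. By induction $s(e)\notin(s(b),s(a))$. So $s$ exchanges $e$ with $b$ or with $a$. Conjugation by $a\mapsto1-a$ interchanges these two cases, so assume that $s$ exchanges $b$ and $e=b+1$.

Since $su<u$, the letter $i'$ of $u$ at $b+1$ satisfies $i'<i$. Thus $k$ is the letter of $w$ at $b+1$, and $t$ raises the letter there. It follows that $t$ exchanges $b+1$ with $a+1$, and that $u$ has the letter $k$ at $a+1$.

Some element of $\Gamma$ maps $\{b,a\}$ to $\{b+1,a+1\}$. It is not translation by $1$, so it maps $\{b,b+1\}$ to $\{a,a+1\}$. Therefore $s$ also exchanges $a$ and $a+1$.

Now $sts$ exchanges $b$ and $a$, and $su$ has letters $i'<i<k$ at the sites $b<b+1<a$. This contradicts the induction hypothesis. ∎

### 6.2 Site operators

In this section put $f_a=z-\varepsilon_a$ and $\mathbf H_k=\prod_{a>k}f_a$, with $w\varepsilon_a=\varepsilon_{w(a)}$. For a simple reflection $s$ with root $\alpha$, put
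$$A_s=\alpha^{-1}(s-1),\qquad\partial_sg=(sg-g)/\alpha .$$
Then $A_s^2=0$ and $A_sg=s(g)A_s+\partial_sg$. The Schubert classes are given by $w=\sum_v\xi^v(w)A_v$ [KK].

Let $H(w)=w(\mathbf H_0)/\mathbf H_0$. As in §2, the coefficient of $\xi^w$ in $H\xi^u$ equals the coefficient of $A_u$ in $\mathbf H_0^{-1}A_w\mathbf H_0$.

We have $\partial_s\mathbf H_p=\mathbf H_{p+1}$ if $s=\bar s_p$, and $\partial_s\mathbf H_p=0$ otherwise. Taking $u=1$ gives
$$H=\sum_{p\ge0}\frac{\xi^{c_p}}{f_1\cdots f_p}.$$

For each site $a$, define a matrix $L_a=V_a+N_a$ on $W$ as follows.

* $V_a$ is diagonal. Its entry at $u$ is $f_a$ if $u^{-1}(a)>0$, and $1$ otherwise.
* $N_a(u,w)=1$ if $u\lessdot w$ has mark $a$, and $N_a(u,w)=0$ otherwise.

The right side of Theorem D is encoded by $\mathbf H_0^{-1}\mathcal L$, where
$$\mathcal L=\mathbf H_l\,L_{k+1}L_{k+2}\cdots L_l\qquad(k\ll0\ll l).$$
Each column of this product stabilizes as $k\to-\infty$ and $l\to\infty$.

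Regard a matrix $Y$ as the left linear operator $A_w\mapsto\sum_uY(u,w)A_u$. Clearly $\mathcal L(1)=\mathbf H_0$. It suffices to show that $\mathcal L$ commutes with left multiplication by each $A_s$, since then $\mathcal L(A_w)=A_w\mathbf H_0$.

Fix $s$ and write $\partial=\partial_s$. Call $\pi$ an *ascent* if $s\pi>\pi$, and a *descent* otherwise. An operator $Y$ commutes with $A_s$ exactly when, for all ascents $u,w$,
$$Y(u,sw)=\partial Y(u,w),\qquad Y(su,sw)=\partial Y(su,w)+sY(u,w).\tag{11}$$
We use the lifting property in this form:

**(L)** For ascents $u,w$, we have $u\lessdot sw$ only if $u=w$. Also, $u\lessdot w$ if and only if $su\lessdot sw$.

Choose $k,l$ with $\bar s_k\ne s\ne\bar s_l$. Then $\mathbf H_l$ is $s$-invariant. The rest of $\mathcal L$ splits into factors $L_a$ with $s(a)=a$ and factors $L_aL_{a+1}$ with $s=\bar s_a$.

A factor of the first kind satisfies (11) by (L). Indeed, $s$ fixes $f_a$ and the letter at $a$, and it preserves the set of sites left of $a$. The next lemma handles the second kind.

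**Lemma 4.** *If $s=\bar s_a$, then $Y=L_aL_{a+1}$ satisfies (11).*

*Proof.* Write $Y=Y_0+Y_1+Y_2$, where
$$Y_0=V_aV_{a+1},\qquad Y_1=N_aV_{a+1}+V_aN_{a+1},\qquad Y_2=N_aN_{a+1}.$$
Note that $\partial f_{a+1}=1$. We first make an observation.

**(O)** Suppose $\pi\lessdot\rho$ has mark $a+1$ and $\rho\ne s\pi$. Then either both are descents with a positive letter at $a$, or both are ascents with a nonpositive letter at $a$.

To see this, let $i\le0<j$ be the exchanged letters. By Lemma 3, the letters of $\pi$ and $\rho$ at $a$ lie outside $[i,j]$. They differ by $0$ or $\pm(j-i)$, so they lie on the same side of $[i,j]$. This proves (O).

Let $u,w$ be ascents. We prove four claims.

**(a) $Y_1(u,sw)=\partial Y_0(u,w)$.** By (L), both sides vanish unless $u=w$ and $u^{-1}(a)\le0<u^{-1}(a+1)$. In that case both equal $1$.

**(b) $Y_h(su,sw)=sY_h(u,w)$ for $h=0,1$.** This is clear for $h=0$. By (L), we have $N_a(u,w)=N_{a+1}(su,sw)$ and $N_{a+1}(u,w)=N_a(su,sw)$. Then (O) gives
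$$Y_1(u,w)=f_{a+1}N_a(u,w)+N_{a+1}(u,w),$$
$$Y_1(su,sw)=f_aN_a(u,w)+N_{a+1}(u,w).$$

**(c) $Y_2(\pi,sw)=\partial Y_1(\pi,w)$ for every $\pi$.** By (O), the right side equals $N_a(\pi,w)$ if $w^{-1}(a+1)>0$, and equals $0$ otherwise. In a chain counted on the left, the middle element has a nonpositive letter at $a$ and a positive letter at $a+1$. So it is an ascent, and it equals $w$ by (L). Hence the two sides agree.

**(d) $Y_2(u,w)=0$.** Suppose $u\lessdot v\lessdot w$ has marks $a$ and $a+1$, which are exchanged with sites $b$ and $b'$ respectively. Since $w$ is an ascent, $b'<a$. Let $u$ have letters $j<h$ at $a,a+1$. Then $v$ has letters
$$j>0\text{ at }b,\qquad i'\le0\text{ at }b',\qquad i\le0\text{ at }a,\qquad h'>0\text{ at }a+1 .$$
Apply Lemma 3 three times. The second cover gives $i<i'$. The first cover then gives $b'<b$. The second cover then gives $h'<j$.

So the first reflection lowers the letter at $a+1$ from $h$ to $h'$. It therefore exchanges $a+1$ with $b+1$. Here $b+1<a$, because $a$ is exchanged with $b$. But $u$ has the letter $j\in(h',h)$ at site $a$, which contradicts Lemma 3. This proves (d).

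Finally, $Y_0(u,sw)=Y_0(su,w)=0$ and $\partial Y_2=0$. Together with (a)–(d), this gives (11). ∎

This proves the equivariant formula. Now set all $\varepsilon_a=0$ and $z=1$. Only $p=\ell(w)-\ell(u)$ contributes to the coefficient of $\xi^w$, which gives the nonequivariant rule.

### 6.3 The Morse–Seelinger conjecture

Let $W$ have type C. We use the following results from [LSS2, §§1–2].

The ring $H^*(\mathrm{Gr}_{Sp_{2n}})$ is isomorphic to the ring generated by the Schur $Q$-functions $Q_p(y)$, taken modulo all $y_j^{2n+1}$. For Grassmannian $w$, the class $\xi^w$ corresponds to
$$Q^{(n)}_w=\sum\prod_j2^{c(v_j)}y_j^{\ell(v_j)} .$$
The sum is over length-additive factorizations $w=v_1v_2\cdots$ in which each $v_j$ is a subword of a rotation of the reduced word of $c_{2n}$. The number $c(v_j)$ counts the components of the support of $v_j$. The functions $P^{(n)}_w$ form the dual basis, so in this quotient
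$$\sum_wP_w^{(n)}(x)Q_w^{(n)}(y)=\prod_{i,j}\frac{1+x_iy_j}{1-x_iy_j}=\prod_i\sum_{p\ge0}x_i^pQ_p(y).$$

The defining word of $c_p$ admits no commutation or braid move, so it is the only reduced word. Its consecutive subwords have connected support. They are allowed as factors exactly when their length is at most $2n$. Hence $Q^{(n)}_{c_p}=Q_p$ in the quotient, for every $p$.

The coefficient of $x_1^{p_1}x_2^{p_2}\cdots$ in $P^{(n)}_w$ is therefore the coefficient of $\xi^w$ in $\prod_i\xi^{c_{p_i}}$. By the Pieri rule, this counts sequences of strong strips of sizes $p_1,p_2,\dots$ from $1$ to $w$.

It remains to match the formulation in [Se, FG]. That formulation uses covers of symmetric $2n$-cores, and marks the content of the southeasternmost box of one component of the skew shape.

By the case $p=1$ of the Pieri rule, a marked cover of a Grassmannian element is Grassmannian. The core $\lambda$ of such an element $u$ is given by $\{\lambda_k-k+1:k\ge1\}=u(\mathbb Z_{\le0})$. Bruhat order corresponds to containment of cores [HJ]. A cover $u\lessdot tu$ changes this set by replacing $t(a)$ with $a$, for each mark $a$.

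The intervals $[t(a),a]$ for distinct marks are disjoint. Suppose instead that $t(a)<t(a')<a$, with exchanged letters $i\le0<j$ and $i'\le0<j'$. Since $j-i=j'-i'$, one of $i',j'$ lies in $(i,j)$. Both occur at the site $t(a')$, in $u$ and $tu$ respectively. This contradicts Lemma 3.

So the components of the skew shape are ribbons, one for each mark $a$, with contents $t(a),\dots,a-1$. Choosing the mark $a$ is the same as choosing the component whose southeasternmost box has content $a-1$. The two notions of strong marked tableau agree, and the conjecture follows. ∎

## References

* [AGM] D. Anderson, S. Griffeth, E. Miller, *Positivity and Kleiman transversality in equivariant K-theory of homogeneous spaces*, J. Eur. Math. Soc. 13 (2011).
* [BB] A. Björner, F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.
* [BK] S. Baldwin, S. Kumar, *Positivity in T-equivariant K-theory of flag varieties associated to Kac–Moody groups II*, Represent. Theory 21 (2017).
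* [BMPS] J. Blasiak, J. Morse, A. Pun, D. Summers, *Catalan functions and k-Schur positivity*, J. Amer. Math. Soc. 32 (2019).
* [Br] K. Brahma, *Pieri rules in the torus-equivariant K-homology of affine Grassmannians of type A*, arXiv:2611.40579.
* [BSS] C. Berg, F. Saliola, L. Serrano, *Pieri operators on the affine nilCoxeter algebra*, Trans. Amer. Math. Soc. 366 (2014).
* [FG] Y. Fang, X. Gao, *Type C transpositions and strong marked tableaux*, arXiv:2609.15178.
* [FGLX] N. Fan, P. Guo, C. Li, R. Xiong, *Schubert calculus in the eye of the storm*, arXiv:2611.25956.
* [HJ] C. Hanusa, B. Jones, *Abacus models for parabolic quotients of affine Weyl groups*, J. Algebra 361 (2012).
* [KK] B. Kostant, S. Kumar, *The nil Hecke ring and cohomology of G/P for a Kac–Moody group G*, Adv. Math. 62 (1986); *T-equivariant K-theory of generalized flag varieties*, J. Differential Geom. 32 (1990).
* [Lee] S. J. Lee, *Pieri rule for the affine flag variety*, arXiv:1406.4246.
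* [LeSh] C. Lenart, M. Shimozono, *Equivariant K-Chevalley rules for Kac–Moody flag manifolds*, Amer. J. Math. 136 (2014).
* [LeSo] C. Lenart, F. Sottile, *A Pieri-type formula for the K-theory of a flag manifold*, arXiv:math/0407412.
* [LLMS] T. Lam, L. Lapointe, J. Morse, M. Shimozono, *Affine insertion and Pieri rules for the affine Grassmannian*, Mem. Amer. Math. Soc. 208 (2010).
* [LS] T. Lam, M. Shimozono, *Equivariant Pieri rule for the homology of the affine Grassmannian*, arXiv:1105.5154.
* [LSS1] T. Lam, A. Schilling, M. Shimozono, *K-theory Schubert calculus of the affine Grassmannian*, Compos. Math. 146 (2010).
* [LSS2] T. Lam, A. Schilling, M. Shimozono, *Schubert polynomials for the affine Grassmannian of the symplectic group*, Math. Z. 264 (2010).
* [Mo] J. Morse, *Combinatorics of the K-theory of affine Grassmannians*, arXiv:0907.0044.
* [NNS] S. Naito, K. Nguyen Duc, D. Sagaki, *Pieri formula for the torus-equivariant quantum K-theory of flag manifolds of type A*, arXiv:2611.29505.
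* [Sa] M. Samuel, *Triple quantum K-theoretic Schubert calculus*, arXiv:2612.01878.
* [Se] G. Seelinger, Ph.D. thesis, University of Virginia, 2021.
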